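# How much convergence is enough? Instance-optimal error certificates for traffic equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** A traffic assignment is stopped when its gap is at most $G$. The best known certificate for the equilibrium total cost then has width of order $\sqrt G$. We give a certificate whose width is, on each individual network, within a constant factor of the largest error that a gap of $G$ actually permits. For nonlinear costs, that largest error includes perturbations of the data of size $G$. The certificate uses two further assignments, solved to the same gap by any algorithm, and a short search for one step size. It needs no nondegeneracy and no knowledge of the equilibrium routes, and the constant depends only on the degree of the cost functions.

For polynomial costs the width is $O(G)$ at all but finitely many demand levels. With one origin and randomly perturbed free-flow times, the coefficient of $G$ is polynomially bounded. With many origins it need not be: the square-root law can persist down to exponentially small gaps, at 99% of demand levels, under every bounded perturbation.

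## 1. Introduction

The benefit of a road scheme is a small difference between two large equilibrium costs, each computed approximately. How far the computation must converge is a long-standing question, studied empirically by Boyce, Ralevic-Dekic and Bar-Gera [3].

**Previous results.** The best rigorous answer is due to Li, Chen and Jin [9]. They enclose the equilibrium total cost in an interval of width about $2\psi\sqrt G$, where $\psi^2$ is comparable to the total delay. They prove that no rule using only $G$ and $\psi$ does better, so relative accuracy $\varepsilon$ requires a relative gap of order $\varepsilon^2$. Their certificates based on auxiliary assignments retain a square root of the auxiliary gap. In one of their tests the bound exceeded the observed error by a median factor of $1.4\times10^4$. They ask whether tighter certificates can be obtained by verifying the equilibrium face and the margins of unused routes [9, §7.3].

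For monotone linear complementarity problems, square-root error bounds hold in general [11] and linear ones hold under nondegeneracy [10]. Their constants cannot be read from an approximate solution. The dependence of exact equilibria on demand is studied in [4, 14], and Klimm and Warode [8] show that it can have exponentially many breakpoints in the worst case.

**What is new.** Theorem 1 gives a certificate that is optimal network by network, without verifying the face. Theorems 2–4 determine when its width is linear in the gap and how large the coefficient can be.

We borrow several tools:

- the gap decomposition of [9];
- the Fitzpatrick function [7];
- the use of auxiliary problems to bound outputs, from finite elements [12];
- shifted convex energies as in [6];
- an isolation argument as in [1];
- iterated folding as in [2, 15].

## 2. Setting and results

A network has $m$ links and finitely many origin–destination (OD) pairs. Each pair has a positive demand and a finite nonempty set of routes. Let $X\subset\mathbb R_+^m$ be the polytope of feasible link flows, and let $t(x)=(t_a(x_a))_a$ be the link costs. Put
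$$S(c)=\min_{x\in X}c\cdot x,\qquad T(x)=t(x)\cdot x,\qquad \operatorname{gap}(x)=T(x)-S(t(x)).$$
Multiplying all demands by $\lambda$ replaces $X$ and $S$ by $\lambda X$ and $\lambda S$.

**Assumption.** Each $t_a:[0,\infty)\to[0,\infty)$ is $C^1$, convex and nondecreasing. For some $\beta\ge1$,
$$t_a'(\theta u)\le\theta^{\beta-1}t_a'(u)\qquad(\theta\ge1,\ u\ge0).\tag{A}$$

This covers Bureau of Public Roads functions with powers in $[1,\beta]$, and polynomials of degree at most $\beta$ with nonnegative coefficients. Constant costs are allowed and count as affine. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants depending only on $\beta$.

An equilibrium $x^*$ is a flow of gap zero. The costs $c^*=t(x^*)$ and the total $J^*=T(x^*)$ are the same for all equilibria. By (A), nonconstant costs are strictly increasing, so $x_a^*$ is unique on those links.

We certify any output
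$$Q(x)=\alpha T(x)+w\cdot x,\qquad |\alpha|\le1,\quad |w_a|\le t_a(0).$$
Up to scaling, this includes total cost and any weighted sum of flows on links with positive free-flow time.

### The benchmark

The *error modulus* of the network is
$$\omega(G)=G+\sup\{|Q(x)-Q(x^*)|:\ \operatorname{gap}(x)\le G,\ \operatorname{gap}(x^*)=0\}.$$
Apart from the added $G$, this is the best error bound valid for every run stopped at gap $G$ on this network.

For nonlinear costs we use a local minimax version. A *$G$-neighbor* of the network has costs $t+r$, where
$$r=t(z)-c^*,\qquad z\ge x^*,\qquad z_a=x_a^*\text{ on affine links},\qquad r\cdot z\le G.$$
Thus free-flow times rise so little that $x^*$ still has gap at most $G$. Let $\omega^+(G)$ be the supremum of the error moduli, at $G$, of all $G$-neighbors. Then $\omega^+\ge\omega$, and $\omega^+=\omega$ when all costs are affine.

### The certificate

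Let $\hat x\in X$ have gap at most $G$. Define
$$\tau_a(u)=\max\{t_a(\hat x_a)+t_a'(\hat x_a)(u-\hat x_a),\ t_a(u/2)\}.$$
Choose $h\in(0,1/4]$. For $s=\pm h$, solve the assignment with demand multiplied by $1+\alpha s$ and costs $\tau+sw$, to gap at most $G$. These costs are nonnegative, convex and nondecreasing. Call the resulting flows $y_s$ the *probes*, and put $c_s=\tau(y_s)$. For affine costs and $Q=T$, the probes are just runs of the original model at demand $1\pm h$.

The Fitzpatrick function of $t$ is
$$F(y,c)=\sum_a\sup_{u\ge0}\,[\,t_a(u)(y_a-u)+c_au\,].$$
Evaluating it takes one scalar maximization per link. The certificate pairs the flows of each probe with the costs of the other:
$$U_h=\frac{F(y_h,c_{-h})-S(c_{-h}-hw)}h,\qquad L_h=-\frac{F(y_{-h},c_h)-S(c_h+hw)}h.$$

**Theorem 1 (instance optimality).** There is a constant $C$, depending only on $\beta$, such that the following hold for every network, every $G>0$, and every choice of $\hat x$ and of the probes.

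(a) Every equilibrium satisfies $L_h\le Q(x^*)\le U_h$. Moreover, $\omega(G)\le U_h-L_h+3G/h$.

(b) If $h\le G/(C\omega^+(G))$, then $U_h-L_h\le CG/h$.

(c) With $O(1+\log\log(2+T(\hat x)/G))$ probes, one finds an $h$ such that
$$\omega(G)\ \le\ U_h-L_h+3G/h\ \lesssim\ \omega^+(G).$$

Subtracting the intervals of two networks certifies a scheme benefit with width $O(\omega_0^+(G)+\omega_1^+(G))$. Conversely, two runs stopped at gap $G$ can misestimate the benefit by $\max(\omega_0(G),\omega_1(G))-G$.

### The size of the modulus

For the remaining theorems let $Q=T$. We always have $\omega^+(G)\lesssim G+\sqrt{J^*G}$ (§3.6). Define the condition number
$$\kappa=\sup_{G>0}\omega^+(G)/G.$$
If $\kappa<\infty$, two probes at the fixed step $h=1/(C\kappa)$ give width $O(\kappa G)$ for every $G$.

**Theorem 2 (the linear law).**

(a) We have $\kappa<\infty$ if some equilibrium uses every shortest route. On any network, $\kappa<\infty$ for all but countably many demand multipliers $\lambda>0$, and for all but finitely many if the costs are polynomials.

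(b) Let the costs be affine, and let $c^*(\lambda)$ be the equilibrium costs at multiplier $\lambda$. Let $h^*$ be the supremum of those $h\in[0,1)$ for which $c^*(\cdot)$ is affine on $[1-h,1+h]$. Then $\kappa\asymp1/h^*$, with $1/0=\infty$.

**Theorem 3 (one origin).** Consider a directed graph with $n$ nodes, $m$ links, one origin, total demand $D$, and all simple paths as routes. Let $\sigma=\max_at_a'(3D)$. Add to the link costs independent random constants $\zeta_a\ge0$ with densities at most $\rho$. For every $\gamma\in(0,1)$, with probability at least $1-\gamma$,
$$\kappa\lesssim1+mn\rho\sigma D/\gamma.$$

**Theorem 4 (many origins).** For every $n$ there is an affine network with the following properties. It has $O(n)$ nodes, links and OD pairs, and its coefficients and demands are bounded by a polynomial in $n$. All paths are allowed as routes, and each has at most two links. After any constants $\zeta_a\in[0,1]$ are added to the link costs,
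$$\omega(G)\gtrsim\sqrt G\qquad\text{for all }G\in[4^{-n},1]$$
at every demand multiplier in a subset of $[1,2]$ of measure at least $0.99$.

At those multipliers $\kappa\gtrsim2^n$. By Theorem 2(b), the equilibrium therefore has exponentially many breakpoints under every such perturbation.

## 3. Proof of Theorem 1

We first replace $\omega^+$ by the value of a convex problem. Its dual yields two nearly opposite perturbations of the equilibrium. We then show that any probes must lie close to these perturbations, so their leading errors cancel in $F$.

### 3.1 Validity

Let $\lambda=1+\alpha s$, $y\in\lambda X$, $x\in X$ and $c\in\mathbb R^m$. By the definition of $S$,
$$\lambda\,(T(x)-\operatorname{gap}(x))\le t(x)\cdot y,\qquad S(c-sw)\le(c-sw)\cdot x.$$
Adding these and subtracting $T(x)$ gives
$$sQ(x)\le F(y,c)-S(c-sw)+\lambda\operatorname{gap}(x).$$
Take $s=\pm h$ and $(y,c)=(y_s,c_{-s})$. Equilibria then have $Q(x)\in[L_h,U_h]$. Flows of gap at most $G$ have $Q(x)\in[L_h-2G/h,\,U_h+2G/h]$. This proves (a).

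### 3.2 Estimates on a link

Fix an equilibrium $x^*$ and put
$$B=\operatorname{diag}(t_a'(x_a^*)),\qquad R(x)=t(x)-c^*-B(x-x^*)\ge0.$$
For $v\in\mathbb R$ define
$$g_a(v)=t_a'(x_a^*+|v|)\,|v|,\qquad \phi_a(v)=\int_0^{|v|}g_a(u)\,du.$$
Let $\phi_a^*$ be the convex conjugate of $\phi_a$. For vectors write $\phi(v)=\sum_a\phi_a(v_a)$ and $\phi^*(q)=\sum_a\phi_a^*(q_a)$. On a constant link, $\phi_a=0$ and $\phi_a^*$ is finite only at $0$.

By (A), $\theta g_a(v)\le g_a(\theta v)\le\theta^\beta g_a(v)$ for $\theta\ge1$. Hence
$$\theta^2\phi(v)\le\phi(\theta v)\le\theta^{\beta+1}\phi(v),\qquad \phi^*(\theta q)\le\theta^2\phi^*(q).\tag{1}$$
Young's inequality and (1) give, for $0<\nu\le1$,
$$|q\cdot v|\le\nu\phi(v)+\nu^{-2}\phi^*(q),\qquad |q\cdot v|\le\nu\phi^*(q)+\nu^{-\beta-1}\phi(v).\tag{2}$$

For flow vectors, write $v\approx v'$ if $\phi(v-v')\lesssim G$. For cost vectors, write $q\approx q'$ if $\phi^*(q-q')\lesssim G$. By (1) and convexity, these relations can be added, chained and multiplied by bounded scalars.

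Call $(v,q)$ *matched* if $q_av_a\ge0$ and $|q_a|\asymp g_a(v_a)$ for all $a$. We have $|v|g_a(v)/(\beta+1)\le\phi_a(v)\le|v|g_a(v)/2$ and $\phi_a^*(g_a(v))=|v|g_a(v)-\phi_a(v)$. So a matched pair satisfies
$$q\cdot v\asymp\phi(v)\asymp\phi^*(q).\tag{3}$$
By (2), it also satisfies
$$q'\cdot v'\ge\tfrac12\,q\cdot v-O(G)\qquad\text{whenever }v'\approx v,\ q'\approx q.\tag{4}$$

**Lemma 1.** Let $\varepsilon_0=1/(10\beta)$. On each link, omitting its index:

(i) If $u\ge0$, $|u'-x^*|\le x^*/2$ and $f\in\{t,\tau\}$, then $|f(u)-f(u')|\asymp g(u-u')$.

(ii) If $u\ge0$, then $x^*R(u)\lesssim\phi(u-x^*)$.

(iii) If $|p|\le\varepsilon_0x^*$, then $|\tau(x^*+p)-c^*-Bp|\lesssim g(\hat x-x^*)$.

On an affine link, $\tau=t$ and $R=0$. Extending $t$ affinely, (i) and (iii) then hold for all real $u'$ and $p$.

*Proof.* Assumption (A) and monotonicity of $t'$ give
$$ut'(u)/\beta\le t(u)-t(0)\le ut'(u),$$
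$$x^*|t'(u)-B|\lesssim B|u-x^*|\qquad\text{if }|u-x^*|\le x^*/2.\tag{5}$$

(i) Both choices of $f$ are convex, with $f(0)=t(0)$ and $t(v/2)\le f(v)\le t(v)$. Put $v=\max(u,u')$. The secant slope of $f$ between $u$ and $u'$ lies between its secant slopes on $[0,v]$ and $[v,2v]$. It therefore lies between $(t(v/2)-t(0))/v$ and $(t(2v)-t(0))/v$. Both are $\asymp t'(v)$, and $v\asymp x^*+|u-u'|$.

(ii) Let $\delta=u-x^*$. If $|\delta|\le x^*/2$, integrate (5). Otherwise use $x^*\le2|\delta|$ and $R(u)\lesssim g(\delta)$, which follows from (i).

(iii) Let $\delta=\hat x-x^*$ and $u=x^*+p$. If $|\delta|\ge\varepsilon_0x^*$, then $|p|\le|\delta|$. Since $\tau(\hat x)=t(\hat x)$, the left side is at most
$$|\tau(u)-\tau(\hat x)|+|t(\hat x)-c^*|+B|p|\lesssim g(\delta).$$
Otherwise $|u-\hat x|\le\hat x/(4\beta)$, and
$$t(\hat x)-t(u/2)\ge\frac{t'(\hat x)}\beta\cdot\frac{3\hat x}8\ge t'(\hat x)|u-\hat x|.$$
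So $\tau(u)$ equals the tangent value, and
$$\tau(u)-c^*-Bp=(t(\hat x)-c^*)-t'(\hat x)\delta+(t'(\hat x)-B)p.$$
By (5), each term is $O(B|\delta|)$. ∎

In particular, $(x-x^*,\,t(x)-c^*)$ is matched for every $x\ge0$.

### 3.3 A convex model of the error modulus

Let $V=X-x^*$ and define
$$M(v)=c^*\cdot v,\qquad N(q)=(c^*+q)\cdot x^*-S(c^*+q)=\max_{v\in V}[-q\cdot v-M(v)].$$
Then $M\ge0$ on $V$, and $N$ is convex and nonnegative. For $y=\lambda x^*+v\in\lambda X$ and any $q$,
$$(c^*+q)\cdot y-\lambda S(c^*+q)=M(v)+\lambda N(q)+q\cdot v\ \ge\ 0.\tag{6}$$
Applied to $\hat x$ and its costs, (6) and (3) give $\hat x\approx x^*$.

Let $P=\{p:|p_a|\le x_a^*\text{ on nonaffine links}\}$ and $\|z\|_P=\sup_{p\in P}p\cdot z$. Thus $\|z\|_P=x^*\cdot|z|$ if $z$ vanishes on affine links, and it is infinite otherwise. For $\delta\in V$ and $\Delta\in\mathbb R^m$, put
$$\Gamma(\delta,\Delta)=M(\delta)+N(\Delta)+\phi(\delta)+\phi^*(\Delta)+\|\Delta-B\delta\|_P,$$
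$$\ell(\delta,\Delta)=\alpha x^*\cdot\Delta+w\cdot\delta,\qquad \Omega(G)=G+\sup\{|\ell|:\Gamma\le G\}.$$
Since $\Gamma$ is convex and $\Gamma(0,0)=0$,
$$\Omega(\theta G)\le\theta\,\Omega(G)\qquad(\theta\ge1).\tag{7}$$

**Lemma 2.** $\Omega(G)\asymp\omega^+(G)$.

*Proof.* A superscript $r$ refers to the network with costs $t+r$. For $x=x^*+\delta\in X$ and $\Delta^r=t(x)+r-c^*$,
$$\operatorname{gap}^r(x)=M(\delta)+N(\Delta^r)+\Delta^r\cdot\delta,$$
$$Q^r(x)-Q(x^*)=\ell(\delta,\Delta^r)+\alpha\,(M(\delta)+\Delta^r\cdot\delta).\tag{8}$$

*Upper bound on $\omega^+$.* Let $r=t(z)-c^*$ define a $G$-neighbor, and let $\operatorname{gap}^r(x)\le G$. Then $r\cdot\delta\ge-r\cdot x^*\ge-G$. So (3) gives $M(\delta)+N(\Delta^r)+\phi(\delta)\lesssim G$.

Also $\phi^*(r)\asymp r\cdot(z-x^*)\le G$, and hence $\phi^*(\Delta^r)\lesssim G$. Lemma 1(ii) gives $\|\Delta^r-B\delta\|_P=x^*\cdot(R(x)+r)\lesssim G$. Thus $\Gamma(\delta,\Delta^r)\lesssim G$.

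By (7) and (8), $|Q^r(x)-Q(x^*)|\lesssim\Omega(G)$. This also applies to the neighbor's equilibria, so $\omega^+\lesssim\Omega$.

*Lower bound on $\omega^+$.* Let $\Gamma(\delta,\Delta)\le\gamma$. Put $x=x^*+\delta$, $\Delta'=t(x)-c^*$ and $r=(\Delta-\Delta')_+$. Then $r$ vanishes on affine links, and $\Delta^r=\max(\Delta,\Delta')$. By Lemma 1(ii) and (3),
$$x^*\cdot|\Delta-\Delta'|+\phi^*(r)+\phi^*(\Delta^r)\lesssim\gamma.$$
Choose $z\ge x^*$ with $t(z)=c^*+r$ and $z_a=x_a^*$ on affine links. Then $r\cdot z\lesssim r\cdot x^*+\phi^*(r)\lesssim\gamma$.

Because $X\subset\mathbb R^m_+$, the function $S$ is nondecreasing. Hence $N(\Delta^r)\le N(\Delta)+x^*\cdot(\Delta^r-\Delta)\lesssim\gamma$. It follows that both $x$ and $x^*$ have $\operatorname{gap}^r\lesssim\gamma$. By (8),
$$Q^r(x)-Q^r(x^*)=\ell(\delta,\Delta)+O(\gamma).$$
Take $\gamma$ to be a small constant multiple of $G$. Then $r$ defines a $G$-neighbor in which both flows have gap at most $G$. So $|\ell(\delta,\Delta)|\le2\omega^+(G)+O(G)$, and (7) finishes the proof. ∎

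*Remark.* Suppose $x_a\le Kx_a^*$ for all $x\in X$ and all nonaffine links, where $K\ge1$. A flow with gap at most $\gamma$ in a $\gamma$-neighbor then has original gap at most $(K+1)\gamma$, and its output changes by at most $K\gamma$. With (7), this gives $\omega^+\lesssim K\omega$. So the two moduli have the same order in $G$ whenever all nonaffine links carry flow.

### 3.4 Two opposite perturbations

**Lemma 3.** Let $0<H\le G/\Omega(G)$. There are $p\in P$, $v_\pm\in V$ and $q_\pm\in\mathbb R^m$ such that
$$v_\pm\approx\pm(p-H\alpha x^*),\qquad q_\pm\approx\pm(Bp+Hw),$$
$$M(v_\pm)+N(q_\pm)+|q_\pm\cdot v_\pm|\lesssim G.$$

*Proof.* By (7), $H|\ell|\le G+\Gamma$ everywhere. For $s=\pm H$ we claim that
$$\inf_{v\in V,\,p\in P,\,q}\big[M(v)+N(q)+\phi(v+s\alpha x^*-p)+\phi^*(q+Bp+sw)\big]=\sup_{\delta\in V,\,\Delta}[s\ell-\Gamma]\le G.\tag{9}$$

Since $\phi$ is finite everywhere, Fenchel duality [13] gives
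$$\inf_q[N(q)+\phi^*(q+Bp+sw)]=\max_{\delta\in V}[\delta\cdot(Bp+sw)-M(\delta)-\phi(\delta)].$$
After this substitution, the expression in (9) is continuous, convex in $(v,p)$ and concave in $\delta$. As $V$ is compact, the minimax theorem moves $\max_\delta$ outside. For fixed $\delta$, Fenchel duality gives
$$\inf_{v,p}[M(v)+p\cdot B\delta+\phi(v+s\alpha x^*-p)]=\sup_\Delta[s\alpha x^*\cdot\Delta-\phi^*(\Delta)-N(\Delta)-\|\Delta-B\delta\|_P].$$
This proves (9).

Choose triples of value at most $2G$ in (9). Call them $(v_+,p_+,q_-)$ for $s=H$ and $(v_-,p_-,q_+)$ for $s=-H$. Then $M(v_\pm),N(q_\pm)\le2G$, and
$$v_\pm\approx p_\pm\mp H\alpha x^*,\qquad q_\mp\approx-Bp_\pm\mp Hw.$$

Let $\pi=p_++p_-$, so that $v_++v_-\approx\pi$ and $q_++q_-\approx-B\pi$. On nonaffine links $|\pi_a|\le2x_a^*$, so $(\pi,B\pi)$ is matched. By (4),
$$(q_++q_-)\cdot(v_++v_-)\le-\tfrac12\,\pi\cdot B\pi+O(G).$$
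By (6), each of the four products on the left is at least $-4G$. Hence each is $O(G)$, and $\pi\cdot B\pi\lesssim G$. By (3), $p_-\approx-p_+$ and $Bp_-\approx-Bp_+$. Take $p=p_+$. ∎

### 3.5 The probes follow these perturbations

Write
$$y_{\pm h}=(1\pm\alpha h)x^*+\xi_\pm,\qquad c_{\pm h}\pm hw=c^*+\eta_\pm.$$

**Lemma 4.** Let $H$ and $p$ be as in Lemma 3, and let $h=\varepsilon H$ with $0<\varepsilon\le\varepsilon_0$. Uniformly in $\varepsilon$, any probes satisfy
$$y_{\pm h}\approx x^*\pm\varepsilon p,\qquad c_{\pm h}\approx c^*\pm\varepsilon Bp,\qquad M(\xi_\pm)+N(\eta_\pm)\lesssim G.$$

*Proof.* The two signs are symmetric, so we treat $+$ and drop the subscript. Let $\lambda=1+\alpha h\in[0.9,1.1]$. The probe's gap and (6) give
$$\eta\cdot\xi\le G-M(\xi)-\lambda N(\eta),$$
$$-q\cdot\xi\le M(\xi)+\lambda N(q),\qquad -\eta\cdot v\le M(v)+N(\eta).$$
Together with Lemma 3, these imply
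$$(\eta-\varepsilon q)\cdot(\xi-\varepsilon v)+\tfrac12M(\xi)+\tfrac12N(\eta)\le O(G).\tag{10}$$

Put $u=x^*+\varepsilon p$. Lemma 1(iii) and $\hat x\approx x^*$ give $\tau(u)\approx c^*+\varepsilon Bp$. By Lemma 3,
$$\xi-\varepsilon v\approx y_h-u,\qquad \eta-\varepsilon q\approx\tau(y_h)-\tau(u).$$
The two right sides form a matched pair by Lemma 1(i). Apply (4) and (3) in (10) to get
$$\phi(y_h-u)+\phi^*(\tau(y_h)-\tau(u))+M(\xi)+N(\eta)\lesssim G.\qquad∎$$

### 3.6 The width

Take $H=G/\Omega(G)$ and $h=\varepsilon H$. For $x\ge0$, write $\delta=x-x^*$ and $\Delta=t(x)-c^*$. Expanding the definition of $F$ gives
$$F(y_h,c_{-h})=c^*\cdot(y_h-x^*)+c_{-h}\cdot x^*+E,$$
$$E=\sup_{x\ge0}\,[\Delta\cdot(y_h-x^*)+(c_{-h}-c^*)\cdot\delta-\Delta\cdot\delta].$$
We also have
$$c^*\cdot(y_h-x^*)=\alpha hJ^*+M(\xi_+),\qquad S(c_{-h}-hw)=(c_{-h}-hw)\cdot x^*-N(\eta_-).$$
Therefore
$$h\,(U_h-Q(x^*))=M(\xi_+)+N(\eta_-)+E.$$

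By Lemma 4, $y_h-x^*=\varepsilon p+e$ and $c_{-h}-c^*=-\varepsilon Bp+e'$, with $\phi(e)+\phi^*(e')\lesssim G$. The terms linear in $\delta$ that involve $p$ cancel, and the bracket defining $E$ becomes
$$\varepsilon p\cdot R(x)+\Delta\cdot e+e'\cdot\delta-\Delta\cdot\delta.$$
The first term is $O(\varepsilon)\,\Delta\cdot\delta$, by Lemma 1(ii) and $p\in P$. The next two sum to at most $\frac12\Delta\cdot\delta+O(G)$, by (2) and (3). So $E\lesssim G$ once $\varepsilon$ is below a constant depending only on $\beta$.

Thus $U_h-Q(x^*)\lesssim G/h$. Exchanging the signs bounds $Q(x^*)-L_h$ in the same way. With Lemma 2, this proves (b).

For (c) we need a computable range for $h$. If $0<\theta\le1$, then $\phi(\theta x^*)\lesssim\theta^2x^*\cdot Bx^*\le\theta^2\beta J^*$. So $\Gamma(\delta,\Delta)\le G$ implies
$$|x^*\cdot\Delta|\lesssim\theta J^*+G/\theta,\qquad |w\cdot\delta|\le c^*\cdot(2x^*+\delta)\le2J^*+G.$$
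Hence $\omega^+(G)\lesssim G+J^*$ in general, and $\omega^+(G)\lesssim G+\sqrt{J^*G}$ when $w=0$. By (2),
$$T(\hat x)-J^*\ge x^*\cdot(t(\hat x)-c^*)\ge-J^*/2-O(G).$$
So the threshold $h_0=G/(C\omega^+(G))$ satisfies $h_0\gtrsim G/(G+T(\hat x))$.

Say that $h$ *passes* if its probes give $U_h-L_h\le CG/h$. Every $h\le h_0$ passes. If $h=1/4$ passes, return it. Otherwise bisect over the $O(\log(2+T(\hat x)/G))$ powers of two from $1/4$ down to this lower bound on $h_0$. This finds a passing $h$ such that $2h$ fails. Then $2h>h_0$, so $G/h\lesssim\omega^+(G)$. This proves (c). ∎

## 4. Proof of Theorem 2

From now on $Q=T$.

**Lemma 5.** Let $h\in(0,1]$, $p\in P$ and $v_\pm\in V$. Suppose $v_\pm=\pm(p-hx^*)$ on nonconstant links, and $M(v_\pm)=N(\pm Bp)=0$. Then $\kappa\lesssim1/h$.

*Proof.* If $\Gamma(\delta,\Delta)<\infty$, then $\Delta$ vanishes on constant links. By (6),
$$\pm hx^*\cdot\Delta=-v_\pm\cdot\Delta\pm p\cdot(\Delta-B\delta)\pm Bp\cdot\delta\le N(\Delta)+\|\Delta-B\delta\|_P+M(\delta).$$
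So $\Omega(G)\le G+G/h$, and Lemma 2 applies. ∎

**Part (a).** The *pattern* of an equilibrium route flow is the pair $(\mathcal U,\mathcal S)$ of its used routes and its shortest routes. For a set $\mathcal R$ of routes, let $L_{\mathcal R}$ be spanned by the differences of incidence vectors of routes in $\mathcal R$ that serve the same OD pair. It suffices to find $v$ with
$$v\in L_{\mathcal U},\qquad B(x^*+v)\perp L_{\mathcal S}.\tag{11}$$
Indeed, take $v_\pm=\pm hv$ and $p=h(x^*+v)$, with $h$ small. Used routes keep positive flow, and the set of shortest routes at $c^*\pm Bp$ is still $\mathcal S$. Also $p\in P$, since $v_a=0$ wherever $x_a^*=0$. So Lemma 5 applies.

If $\mathcal U=\mathcal S$, a minimizer of $(x^*+v)\cdot B(x^*+v)$ over $L_{\mathcal U}$ satisfies (11).

In general, consider for each of the finitely many patterns the set of multipliers at which it occurs. This set has countably many isolated points. For polynomial costs it is semialgebraic, by the Tarski–Seidenberg theorem, and so has finitely many. We prove (11) at any non-isolated point, which we rescale to $\lambda=1$.

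Take equilibria $x^*+\delta_j$ with costs $c^*+\Delta_j$ and the same pattern as $x^*$, at multipliers $1+s_j$ with $0\ne s_j\to0$. Then $\delta_j-s_jx^*\in L_{\mathcal U}$ and $\Delta_j\perp L_{\mathcal S}\supseteq L_{\mathcal U}$. Hence $\Delta_j\cdot\delta_j=s_j\Delta_j\cdot x^*$.

Write $\Delta_j=B_j\delta_j$, where $B_j$ is the diagonal matrix of secant slopes. By Cauchy–Schwarz,
$$\delta_j\cdot B_j\delta_j\le s_j^2\,x^*\cdot B_jx^*.$$
The $B_j$ are bounded and satisfy $B_j\ge B/\beta$, and $\delta_j$ vanishes on unused links. So along a subsequence $\delta_j/s_j$ converges on the nonconstant links. The projection of $L_{\mathcal U}$ onto these coordinates is closed. Hence the limit agrees there with $x^*+v$ for some $v\in L_{\mathcal U}$. Finally, $B(x^*+v)=\lim\Delta_j/s_j$ is orthogonal to $L_{\mathcal S}$.

**Part (b).** Let $0<h<h^*$. For $|s|\le h$, let $(1+s)x^*+\xi_s$ be an equilibrium at multiplier $1+s$. Its costs are $c^*+sBz$ for a fixed $z$, and $\xi_s=s(z-x^*)$ on nonconstant links. By (6),
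$$M(\xi_s)+(1+s)N(sBz)=-s^2\,Bz\cdot(z-x^*).$$
Both terms on the left are nonnegative, and both vanish for small $|s|$. For $M$, this is because routes shortest at $c^*+sBz$ are then shortest at $c^*$. For $N$, it is because $N(sBz)$ is piecewise linear in $s$ and bounded by a multiple of $s^2$.

Hence the right side is identically zero, and both terms vanish for all $|s|\le h$. Lemma 5, with step $h/2$, $p=hz/2$ and $v_\pm=\xi_{\pm h}/2$, gives $\kappa\lesssim1/h$.

Conversely, let $\kappa<\infty$. By Lemma 2, there is $H\asymp1/\kappa$ with $H\le G/\Omega(G)$ for all $G$. Exact equilibria are valid probes for every $G$. So Lemma 4 gives $c^*(1+\varepsilon H)-c^*\approx\varepsilon Bp$ for $|\varepsilon|\le\varepsilon_0$, where $p$ does not depend on $\varepsilon$. Therefore
$$\phi^*\Big(c^*(1+\varepsilon H)-c^*-\frac\varepsilon{\varepsilon_0}\big(c^*(1+\varepsilon_0H)-c^*\big)\Big)\lesssim G\qquad\text{for every }G>0.$$
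The argument of $\phi^*$ must vanish, so $h^*\ge\varepsilon_0H$. ∎

## 5. Proof of Theorem 3

Almost surely all $\zeta_a>0$. The equilibria are then the minimizers of the Beckmann potential
$$\sum_b\Big(\int_0^{x_b}t_b(u)\,du+\zeta_bx_b\Big)$$
over all nonnegative flows with the prescribed node balances. They contain no directed cycles. Put
$$\epsilon=\min\{D,\ \gamma/(2mn\rho\sigma)\},\qquad \epsilon'=\gamma/(2m\rho).$$
In Steps 1 and 2 we fix a link $a$ and condition on all $\zeta_b$ with $b\ne a$.

**Step 1: flows on cycles are not small.** Let $f(u)$ be the minimum of the potential, without the term $\zeta_ax_a$, subject to $x_a=u$. This is a convex function on an interval. A minimizer has no directed cycle avoiding $a$, so its link flows are at most $D+u$.

Call $u>0$ *flexible* if $a$ lies on an undirected cycle in the support of some minimizer. All but finitely many feasible $u>0$ are flexible, because the flow on a bridge is, up to sign, a sum of node balances.

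At a flexible $u\le D$, pushing $\pm s$ around the cycle shows that, for small $s$,
$$f(u+s)+f(u-s)-2f(u)\le n\sigma s^2.$$
So $f$ is differentiable there, and $f(u)-n\sigma u^2/2$ is concave on each interval of such points. Hence $f'$ is $n\sigma$-Lipschitz on each such interval. The set $\{-f'(u):u\le\epsilon\text{ flexible}\}$ thus has measure at most $n\sigma\epsilon$.

If $a$ lies on an undirected cycle in the support of an equilibrium $x^*$, then $\zeta_a=-f'(x_a^*)$. So this happens with $x_a^*\le\epsilon$ with probability at most $\rho n\sigma\epsilon\le\gamma/(2m)$.

**Step 2: unused links have a margin.** The positive values of $\zeta_a$ at which some equilibrium leaves $a$ unused form an upward closed set. Let $\theta$ be its infimum. With probability at least $1-\gamma/(2m)$, we have $\zeta_a\notin[\theta,\theta+\epsilon']$.

In that case suppose $x_a^*=0$, so that $\zeta_a-\epsilon'>\theta$. The flow $x^*$ minimizes the potential among flows avoiding $a$. It therefore remains an equilibrium when $\zeta_a$ is lowered by $\epsilon'$. So every route through $a$ exceeds its OD pair's shortest cost by at least $\epsilon'$.

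**Step 3: conclusion.** With probability at least $1-\gamma$, both properties hold for all links. Let $\mathcal E$ be the support of $x^*$. Since there is one origin, every route inside $\mathcal E$ is shortest.

Let $z$ minimize $z\cdot Bz$ among signed flows on $\mathcal E$ with the same node balances as $x^*$. Canceling cycles increases no $|z_a|$, so we may assume $|z_a|\le D$. By optimality, $Bz$ is orthogonal to all circulations on $\mathcal E$. On bridges of $\mathcal E$ we have $z_a=x_a^*$. Put
$$h=\min\{\epsilon/(2D),\ \epsilon'/(2n\sigma D)\},\qquad p=hz,\qquad v_\pm=\pm h(z-x^*).$$

By Step 1, $p\in P$ and the flows $x^*+v_\pm$ are nonnegative. They are supported on $\mathcal E$, so $v_\pm\in V$ and $M(v_\pm)=0$.

Adding $\pm Bp$ to the costs preserves the ties among routes inside $\mathcal E$. It changes each route cost by at most $n\sigma hD\le\epsilon'/2$. By Step 2, $N(\pm Bp)=0$. Lemma 5 now gives $\kappa\lesssim1/h\lesssim1+mn\rho\sigma D/\gamma$. ∎

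## 6. Proof of Theorem 4

A tie between two routes is an exact linear relation among equilibrium link costs, however the cost functions are perturbed. We use such relations to make the equilibrium compute $n$ iterates of the tent map. All implied constants in this section are absolute.

### The network

There are three hubs, indexed modulo 3. A *destination of type $i$* has a first incoming link from hub $i$ and a second from hub $i+1$.

A *clause* is a triple of destinations, one of each type, with a weight $d$. Each clause has its own origin, with links to the three hubs and demand $2d$ to each of its three destinations. Each of these OD pairs has exactly two paths.

Introduce the symbols $0$ and $Y_k,Z_k,R_k,R_k',\mu_k$ for $0\le k\le n$. Each symbol $z$ has destinations $z^1,z^2,z^3$, of types $1,2,3$. Write $[x+y=z]$ for the clause $(x^1,y^2,z^3)$.

- The *hard* clauses have weight $C_1n^2$. They are $[z+0=z]$ and $[0+z=z]$ for every symbol $z$, together with the following, wherever the indices are in range:
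$$[Y_k+Z_k=R_k],\quad[R_k'+R_k'=R_k],\quad[R_{k+1}+R_{k+1}=R_k'],\quad[Y_{k+1}+Y_{k+1}=\mu_k].$$
- The *soft* clauses of level $k$ have weight $n+1-k$. They are
$$[\mu_k+0=0],\qquad[\mu_k+0=Y_k],\qquad[\mu_k+0=Z_k].$$

Let $D=O(n^3)$ be the total demand of the clauses. Put $K=C_2D^2$ and $K'=C_3D$. The constants $C_1,C_2,C_3$ are taken large enough for the steps below.

The destinations $0^1,0^2,R_0^1,Y_0^1$ are the *inputs*. Their incoming links have cost zero, with two exceptions. The first link of $R_0^1$ has constant cost $40$. The first link $e$ of $Y_0^1$ has cost $x_e/K'$. Add an OD pair from hub 1 to $Y_0^1$ with demand $10K'$; its only path is $e$.

Let $x^0\in X$ split every clause demand equally between its two paths. All links not entering an input are called *stiff*, and have cost $Kx_a/x_a^0$. Finally, add the constants $\zeta_a\in[0,1]$ to all links.

For a cost vector $c$, let $r(j)$ be the cost of the first link of destination $j$ minus that of its second link. Define
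$$b(z^1)=r(z^1)-r(0^1),\quad b(z^2)=r(z^2)-r(0^2),\quad b(z^3)=r(z^3)+r(0^1)+r(0^2).$$
The *value* of a symbol $z$, also written $z$, is $b(z^1)$.

For a clause, let $\pi_i$ be the cost of reaching its type-$i$ destination through hub $i$, minus the cost through hub $i+1$. The origin's links cancel in $\pi_1+\pi_2+\pi_3$. So this sum equals the sum $\Sigma$ of $b$ over the clause. Put
$$\Psi(b)=\sum_{\text{clauses}}d\,|\Sigma|.$$

At an equilibrium with multiplier $\lambda\in[1,3]$, the value $R_0\in[38,42]$ does not depend on $\lambda$. The value $Y_0$ is $x_e/K'$ plus a constant in $[-2,2]$, so $Y_0\in[8,33]$.

### Step 1: $\Psi$ has a sharp minimum

Suppose $0\le Y_0\le R_0$ and $R_0>0$. Define the intended values by $Y_0^\circ=Y_0$ and
$$R_k^\circ=2R_k'^\circ=4^{-k}R_0,\quad Z_k^\circ=R_k^\circ-Y_k^\circ,\quad \mu_k^\circ=\min(Y_k^\circ,Z_k^\circ),\quad Y_{k+1}^\circ=\mu_k^\circ/2.$$
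Let $b^\circ$ assign $z^\circ,z^\circ,-z^\circ$ to $z^1,z^2,z^3$, with $0^\circ=0$. The ratio $Y_k^\circ/R_k^\circ$ evolves by the tent map $u\mapsto2\min(u,1-u)$. So with $u=Y_0/R_0$,
$$\mu_k^\circ=4^{-k}R_0\operatorname{dist}(2^ku,\mathbb Z).\tag{12}$$
We claim that
$$\Psi(b)-\Psi(b^\circ)\gtrsim\|b-b^\circ\|_\infty.\tag{13}$$

Let $\varrho$ be the sum of $|\Sigma|$ over the hard clauses. The clauses $[z+0=z]$ and $[0+z=z]$ show that $b(z^2)$ and $-b(z^3)$ equal $z+O(\varrho)$. Hence every clause $[x+y=z]$ has $\Sigma=x+y-z+O(\varrho)$. In particular, $R_k$ and $R_k'$ are within $O(\varrho)$ of their intended values.

Put $y_k=|Y_k-Y_k^\circ|$ and $\epsilon_k=|\mu_k-\operatorname{median}(0,Y_k,Z_k)|$. The median is 1-Lipschitz in the maximum norm, so
$$|Z_k-Z_k^\circ|\le y_k+O(\varrho),\qquad|\mu_k-\mu_k^\circ|\le y_k+\epsilon_k+O(\varrho).$$
Thus $y_{k+1}\le(y_k+\epsilon_k)/2+O(\varrho)$. Since $y_0=0$,
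$$y_k\le\sum_{j<k}2^{j-k}\epsilon_j+O(\varrho),\qquad\|b-b^\circ\|_\infty\lesssim\sum_k\epsilon_k+\varrho.$$

The sum of $|\Sigma|$ over the soft clauses of level $k$ is at least $\max(Y_k,Z_k)+\epsilon_k-O(\varrho)$. At $b^\circ$ it equals $\max(Y_k^\circ,Z_k^\circ)$. The difference is at least $\epsilon_k-y_k-O(\varrho)$. Moreover,
$$\sum_k(n+1-k)\,y_k\le\sum_j(n-j)\,\epsilon_j+O(n^2\varrho).$$
All hard clauses have $\Sigma=0$ at $b^\circ$. Hence
$$\Psi(b)-\Psi(b^\circ)\ge\sum_k\epsilon_k+(C_1-O(1))\,n^2\varrho,$$
which proves (13).

### Step 2: stiff links stay near $x^0$

Write an equilibrium at multiplier $\lambda\in[1,3]$ as $\lambda\bar x$, with $\bar x\in X$. Let $x^1$ equal $x^0$ on stiff links and $0$ elsewhere. Then $Bx^1$ equals $K$ on stiff links and $0$ elsewhere. It gives equal cost to the routes of each OD pair, so $Bx^1\cdot(\bar x-x^0)=0$.

Also $c^*(\lambda)\cdot(\bar x-x^0)\le0$ and $\|\bar x-x^0\|_1\le4D$. The costs of input links and the $\zeta_a$ are $O(1)$. It follows, using Cauchy–Schwarz for the second bound, that
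$$K\sum_{\text{stiff}}\frac{(\bar x_a-x_a^0)^2}{x_a^0}\lesssim D,\qquad\sum_{\text{stiff}}|\bar x_a-x_a^0|\lesssim\frac D{\sqrt K}=C_2^{-1/2}.\tag{14}$$

### Step 3: nearly supporting costs compute the tent map

Put $\Lambda(c)=c\cdot\bar x-S(c)\ge0$. By the definition of $x^0$,
$$\Lambda(c)=\sum_{\text{clauses}}d\,(|\pi_1|+|\pi_2|+|\pi_3|)+c\cdot(\bar x-x^0).$$
We claim that every $c$ whose input values are as in Step 1 satisfies
$$\Lambda(c)\gtrsim\|b-b^\circ\|_\infty.\tag{15}$$

To see this, build a vector $c'$ from $c$. First change the first link of each non-input destination so that $b$ becomes $b^\circ$. By changing the links of a clause's origin, we can then realize any $(\pi_1,\pi_2,\pi_3)$ with the new sum.

Choose this triple as follows, starting from the original $\pi_i$. If the sum must increase, move negative entries toward zero before increasing any other entry. Proceed symmetrically if it must decrease. This does not increase $\sum_i|\pi_i|-|\sum_i\pi_i|$.

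Only stiff links change, each by $O(\|b-b^\circ\|_\infty)$. By (14),
$$\Lambda(c)\ge\Lambda(c)-\Lambda(c')\ge\Psi(b)-\Psi(b^\circ)-O(C_2^{-1/2})\,\|b-b^\circ\|_\infty.$$
For large $C_2$, (13) gives (15).

### Step 4: the input moves steadily with demand

Equilibrium costs are continuous in $\lambda$ [4]. For affine costs, the pairs (multiplier, equilibrium route flow) with a given pattern form a convex set. So outside finitely many multipliers we can locally choose an affine family $x(\lambda)=\lambda\bar x(\lambda)$ with constant pattern.

Its derivative satisfies $x'-\bar x\in L_{\mathcal U}$. Both $Bx'$ and $Bx^1$ are orthogonal to $L_{\mathcal U}$. Hence $(x'-x^1)\cdot B(x'-\bar x)=0$. By Cauchy–Schwarz and (14),
$$\frac{(x_e')^2}{K'}\le(x'-x^1)\cdot B(x'-x^1)\le(\bar x-x^1)\cdot B(\bar x-x^1)\le\frac{\bar x_e^2}{K'}+O(D).$$
Since $10K'\le\bar x_e\le10K'+D$, a large $C_3$ gives
$$Y_0'(\lambda)\le10.01,\qquad Y_0(3)-Y_0(1)\ge19.99.$$
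The nonnegative function $10.01-Y_0'$ therefore has integral at most $0.03$ on $[1,3]$. By the one-sided Hardy–Littlewood maximal inequality, its forward averages exceed $5$ only at a set of points of measure at most $0.03/5$. At every other $\lambda$,
$$Y_0(\lambda')-Y_0(\lambda)\ge5(\lambda'-\lambda)\qquad(\lambda<\lambda'\le3).\tag{16}$$

### Step 5: conclusion

Fix $\lambda\in[1,2]$ satisfying (16), and let $G\in[4^{-n},1]$. Apply §3 to the network at multiplier $\lambda$. Put $h=\varepsilon_0G/\Omega(G)\le0.1$ and $\lambda'=\lambda(1+h)$. Lemma 4, with exact probes, gives
$$\lambda\,\Lambda(c^*(\lambda'))=N(c^*(\lambda')-c^*(\lambda))\lesssim G.$$
The function $\Lambda$ is convex and vanishes at $c^*(\lambda)$. So $\Lambda\lesssim G$ on the whole segment between these two cost vectors.

On this segment $R_0$ is constant and $u=Y_0/R_0$ is an affine parameter. By (16), $u$ ranges over an interval $I$ of length $|I|\gtrsim h$. Each value $\mu_k$ is an affine function of $u$. By (15), it is within $O(G)$ of the sawtooth (12).

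If $|I|<2^{1-n}$, then $|I|\le2\sqrt G$. Otherwise take the least $k\ge1$ with $2^{1-k}\le|I|$. Then $k\le n$, and $I$ contains two consecutive multiples of $2^{-k}$. The sawtooth vanishes at both and equals $4^{-k}R_0/2$ at their midpoint. Hence $4^{-k}\lesssim G$, and $|I|<2^{2-k}\lesssim\sqrt G$.

In both cases $h\lesssim\sqrt G$. By Lemma 2,
$$\omega(G)\asymp\Omega(G)=\varepsilon_0G/h\gtrsim\sqrt G.\qquad∎$$

## 7. Scope

Optimality in Theorem 1 is measured against the worst run with gap $G$; a particular run may be more accurate. For nonlinear costs the benchmark is $\omega^+$, and we do not claim a network-independent comparison with $\omega$. The constants have not been optimized, and we report no experiments. The enclosure $L_h\le Q(x^*)\le U_h$ involves none of these constants. It needs only feasible probes, upper bounds on $F$ and lower bounds on $S$, so it suits the verified arithmetic used in [9]. In view of Theorem 4, a rule that accepts a benefit once it is a fixed multiple of the gap, as suggested in [5], cannot be justified by assuming generic data.
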